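\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Increasing stability through higher harmonics in the inverse Schr\"odinger potential problem with power type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $c$ in $\Delta u+k^2u-c(x)u^m=0$ from small boundary data at one large wavenumber $k$. For a data error $\epsilon=\e^{-E}$, the known stability estimates resolve $c$ up to frequencies of order $k+E$. We show that, where $c$ does not vanish, the harmonics generated by the nonlinearity raise this order to $k+kE/\ln k$. For the problem linearized at a nonzero constant, this holds at every error level. For the fully nonlinear problem with two arbitrary, sufficiently smooth potentials, it holds until the resolved frequency is almost $k^2$, and examples show that the rate is optimal in this range. Further examples show that the order $k+E$ cannot be improved for the linearization at zero boundary data, nor for complex potentials that are allowed to vanish.
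\end{abstract}

\section{Introduction}

\subsection{Background}

Determining a Schr\"odinger potential from boundary measurements is a form of Calder\'on's problem \cite{C}. Its stability is logarithmic \cite{A} and in general no better \cite{M}. Isakov \cite{I} found that the logarithmic term becomes smaller as the wavenumber $k$ grows, and in the linearized problem the Fourier modes with $|\xi|\le 2k$ are stably determined \cite{ILX}. The limits of this effect for linear equations are studied in \cite{KUW,KSZ}. Recent estimates for low Fourier modes are in \cite{LST}.

Our subject is the semilinear problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
\Delta u+k^2u-c(x)u^m&=0&&\text{in }\Omega,\\
u&=f&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with Dirichlet-to-Neumann (DtN) map $\Lambda_c:f\mapsto\partial_\nu u|_{\partial\Omega}$. Here $m\ge2$ is an integer, and $\Omega\subset\R^n$, $n\ge2$, is a smooth domain of diameter at most $1$ that contains the origin. Functions are complex valued.

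Using the higher order linearization of \cite{KLU,FO,LLLS}, Lu, Salo and Xu \cite{LSX} showed that the $m$th derivative $D_0^m\Lambda_c$ at $f=0$ stably determines the modes of $c$ with $|\xi|\le(m+1)k$. Their main estimate \cite[Theorem 2.2]{LSX} is
\begin{equation}\label{old}
\|c\|_{L^2(\Omega)}^2\le Ck^{n+6(m+1)}\epsilon^2+CE^{n+6(m+1)}\epsilon+\frac{M_1^2}{1+m^2k^2+E^2},
\end{equation}
where $\epsilon=\|D_0^m\Lambda_c\|<1$, $E=-\ln\epsilon$ and $\|c\|_{C^1}\le M_1$. The linearization with respect to the potential at $c=0$ gives the same band. This is proved in \cite{LSX} for $m=2$ and by Zou, Lu and Xu \cite{ZLX} for all $m$. Problems on manifolds at a large wavenumber are treated in \cite{LZ,KMSSS}, and Kerr type scattering in \cite{ELLPT}.

The estimates of \cite{LSX,ZLX} rest on a single interaction of $m+1$ waves, and they resolve frequencies of order $k+E$. We know of no better order for \eqref{eq}. In this article we use repeated interactions, whose number grows with the accuracy of the data.

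\subsection{Boundary measurements and linearization}\label{setting}

Write $P=\Delta+k^2$ and $p=m-1$. Throughout, $k$ is larger than a constant $k_0$ and
\begin{equation}\label{nonres}
\dist\big(k^2,\text{Dirichlet spectrum of $-\Delta$ in }\Omega\big)\ge k^{-n}.
\end{equation}
By Weyl's law, \eqref{nonres} excludes a set of $k$ of finite measure; compare \cite{KMSSS}. By \eqref{nonres}, Schauder estimates and interpolation, the solution operator of the Dirichlet problem for $P$ has norm at most $Ck^{\kappa_1}$ from $C^{0,1/2}(\overline\Omega)\times C^{2,1/2}(\partial\Omega)$ to $C^{2,1/2}(\overline\Omega)$, for some $\kappa_1=\kappa_1(n)\ge n$. Fix any $\kappa\ge2\kappa_1+4$ and put
\[
\tau=k^{-\kappa},\qquad \mathcal U=\{f:\|f\|_{C^{2,1/2}(\partial\Omega)}\le\tau\}.
\]
For $f\in\mathcal U$ and $c$ in a bounded subset of $C^{0,1/2}(\overline\Omega)$, the contraction principle gives a solution $u\in C^{2,1/2}(\overline\Omega)$ of \eqref{eq} with $|u|\le k^{-n-3}$, holomorphic in $(c,f)$. By \eqref{nonres} it is the only solution with this bound. We call it the small solution, and it defines $\Lambda_cf$. Set
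\begin{align*}
\|\Lambda_{c_1}-\Lambda_{c_2}\|&=\sup_{f\in\mathcal U}\|\Lambda_{c_1}f-\Lambda_{c_2}f\|_{L^2(\partial\Omega)},\\
\mathcal C(s,M)&=\{c\in H^s(\R^n):\operatorname{supp}c\subset\overline\Omega,\ \|c\|_{H^s}\le M\}.
\end{align*}

We also linearize with respect to the potential, at a constant $c_*\ne0$ instead of at zero. If $u$ is the small solution for $c_*$ and $f$, and $q\in L^2(\Omega)$, then
\begin{equation}\label{lin}
\Lambda'_qf=\partial_\nu\dot u|_{\partial\Omega},\qquad\text{where}\quad(P-mc_*u^{p})\dot u=qu^m,\quad\dot u|_{\partial\Omega}=0.
\end{equation}
The question is the following.

\begin{quote}
{\bf Can modes far outside the band $|\xi|\le(m+1)k$ be recovered from $\Lambda'_q$ or $\Lambda_c$ more stably than \eqref{old} indicates?}
\end{quote}

Our first result, Theorem \ref{thm:lin}, recovers the mode $\xi$ from $\Lambda'_q$ with an error amplification $k^{O(1+|\xi|/k)}$. It gives the resolution $k+kE/\ln k$ for all $\epsilon$ and any positive smoothness. The main result, Theorem \ref{thm:main}, involves no linearization. For all $c_1,c_2\in\mathcal C(s,M)$ with $s>s_0(n,m)$ and $\|\Lambda_{c_1}-\Lambda_{c_2}\|\le\epsilon$, and any fixed $c_0>0$, it states that
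\[
\|c_1-c_2\|_{L^2(\{|c_1|\ge c_0\})}\le Ck^L\epsilon+C\Big(k+E+\min\Big\{\frac{kE}{\ln k},\,k^{2-s_0/s}\Big\}\Big)^{-s}.
\]
At $\epsilon=\e^{-k}$, for instance, the error is $O(k^{s_0-2s})$, while the method of \cite{LSX} gives $O(k^{-s})$ in the same class. Theorem \ref{thm:inst} shows that our estimate is optimal for $E\le k^{1-s_0/s}\ln k$, apart from the Lipschitz term. It also shows that the last term of \eqref{old} is optimal for the data $D_0^m\Lambda_c$, so any gain requires more of the DtN map. For larger $E$ our upper and lower bounds need not match.

Several ideas are borrowed. Gaining resolution from harmonics of the illumination is the principle of nonlinear structured illumination microscopy \cite{Gu}. Summing the trees of parallel waves by an ordinary differential equation is due to Brown \cite{B}. The triangular structure of potentials with one-sided spectrum goes back to Gasymov \cite{Ga}, and our periodic Green operator is in the spirit of H\"ahner \cite{H}. The examples use angular oscillations, as in Mandache \cite{M}.

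Section \ref{sec:lin} treats the linearized problem and introduces the wave interactions. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:inst} contains the examples.

We write $\F[q](\xi)=\int q\,\e^{\ii\xi\cdot x}\dd x$ and $D=-\ii\nabla$. The spectrum of a function is the set of frequencies $\rho$ of the waves $\e^{\ii\rho\cdot x}$ in its Fourier representation. The coefficient of $t^\alpha$ in a power series is denoted by $[\,\cdot\,]_\alpha$. The constants $C,L,k_0$ may depend on $\Omega,n,m,\kappa,s,M,c_0,c_*$. \emph{Exponents called $B$ depend only on $n$ and $m$.} All of these may increase from line to line.

\section{Linearized inverse Schr\"odinger potential problem at a nonzero constant potential}\label{sec:lin}

We recall from \cite[proof of Theorem 2.2]{LSX} that every $\xi\in\R^n$ can be written as
\begin{equation}\label{vec}
\xi=\zeta_1+\dots+\zeta_{m+1},\qquad\zeta_i\in\mathbb C^n,\quad\zeta_i\cdot\zeta_i=k^2,\quad|\im\zeta_i|\le|\xi|,
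\end{equation}
with real $\zeta_i$ if $|\xi|\le(m+1)k$. For larger $\xi$ we keep the vectors real and use more of them.

Let $|\xi|>(m+\frac12)k$. Let $d$ be the least integer with $d\equiv2\pmod p$ and $d\ge|\xi|/k+\frac12$. Then $2m\le d\le|\xi|/k+m$, and
\[
\mu:=1-\frac{d-|\xi|/k}{2m}\quad\text{satisfies}\quad\frac{2m+1}{4m}<\mu\le1-\frac1{4m}.
\]
Choose a unit vector $e\perp\xi$ and put
\[
\omega_0=\xi/|\xi|,\qquad\omega_i=\mu\omega_0+(-1)^i\sqrt{1-\mu^2}\,e\quad(1\le i\le2m).
\]
For a multi-index $\alpha=(\alpha_0,\alpha')\in\mathbb N_0\times\mathbb N_0^{2m}$ let $\xi_\alpha=k\sum_i\alpha_i\omega_i$. Then
\[
\xi_{\alpha^*}=\xi\qquad\text{for}\qquad\alpha^*=(d-2m,1,\dots,1).
\]
Since $\omega_i\cdot\omega_0\ge5/(4m)$ for all $i$, we have
\begin{equation}\label{ell}
|\xi_\alpha|^2-k^2\ge\frac{9}{16m^2}|\alpha|^2k^2\qquad\text{if }|\alpha|\ge m.
\end{equation}
Define a power series $b(t)=\sum b_\alpha t^\alpha$ in $t=(t_0,\dots,t_{2m})$ recursively by
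\begin{equation}\label{b}
b=t_0+\dots+t_{2m}+\sum_{|\alpha|\ge m}g_\alpha[b^m]_\alpha t^\alpha,\qquad g_\alpha=\frac{2(m+1)k^2}{|\xi_\alpha|^2-k^2}>0.
\end{equation}
The $g_\alpha$ are bounded in terms of $m$, so $b$ converges on a polydisc depending only on $m$. Note that $b_\alpha=0$ unless $|\alpha|\equiv1\pmod p$.

Iterating \eqref{b} gives $b_\alpha=\sum_Tg_T$. The sum is over rooted plane trees $T$ with $\alpha_i$ leaves labelled $i$, in which every vertex has $m$ children. (By a vertex we always mean an internal vertex.) The weight is $g_T=\prod_\nu g_{\alpha(\nu)}$, where $\alpha(\nu)$ counts the leaves of the subtree rooted at the vertex $\nu$.

Put $d_\nu=|\alpha(\nu)|$. These numbers increase strictly along each path to the root. Suppose that $|\alpha|\le d$, that $r$ leaves or vertices of $T$ are selected, and that $e_\nu$ of them lie in the subtree rooted at $\nu$. Then
\begin{equation}\label{path}
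\sum_\nu\frac{e_\nu}{d_\nu}\le r(1+\ln d).
\end{equation}

\begin{lem}\label{lem:b}
We have $0\le b_\alpha\le d^B$ for $\alpha\le\alpha^*$. Moreover,
\[
b_*:=[b^{m+1}]_{\alpha^*}\ge1,\qquad b(t_0,0,\dots,0)^p=\sum_{j\ge1}j\,t_0^{pj}.
\]
\end{lem}

\begin{proof}
The function $F(z)=z(1-z^p)^{-2/p}$ satisfies $((z\partial_z)^2-1)F=2(m+1)F^m$. Hence $\bar b=F(t_0+\dots+t_{2m})$ solves \eqref{b} with $\bar g_\alpha=2(m+1)/(|\alpha|^2-1)$ in place of $g_\alpha$. From $\alpha_0k\le|\xi_\alpha|\le|\alpha|k$ and \eqref{ell} we get
\[
1\le g_\alpha/\bar g_\alpha\le1+4m^2|\alpha'|/|\alpha|.
\]
In particular $b(t_0,0,\dots,0)=F(t_0)$, which gives the last formula. Also $b_*\ge[\bar b^{m+1}]_{\alpha^*}\ge1$, because the Taylor coefficients of $(1-z)^{-2(m+1)/p}$ are at least $1$. Finally let $\alpha\le\alpha^*$, and apply \eqref{path} to the at most $2m$ leaves with nonzero label. This gives $b_\alpha\le d^B\bar b_\alpha\le d^{B+2m+1}$.
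\end{proof}

\begin{thm}\label{thm:lin}
Let $c_*\neq0$, $0<\epsilon<1$ and $E=-\ln\epsilon$. Assume that $\|\Lambda'_qf\|_{L^2(\partial\Omega)}\le\epsilon$ for all $f\in\mathcal U$. Then
\begin{equation}\label{mode}
|\F[q](\xi)|\le k^{L(1+|\xi|/k)}\epsilon\qquad\text{for all }\xi\in\R^n.
\end{equation}
If moreover $q\in\mathcal C(s,M)$ with $s>0$, then
\[
\|q\|_{L^2(\Omega)}\le Ck^L\epsilon+C\Big(k+\frac{kE}{\ln k}\Big)^{-s}.
\]
\end{thm}

\begin{proof}
{\bf Case 1: $|\xi|\le(m+1)k$.} We argue as in \cite{LSX,ZLX}. Take $v_i=\e^{\ii\zeta_i\cdot x}$ from \eqref{vec} and $f=\sum_{i=1}^mt_iv_i$. The coefficient $w$ of $t_1\cdots t_m$ in $\dot u$ solves $Pw=m!\,qv_1\cdots v_m$ with $w|_{\partial\Omega}=0$. Cauchy's inequality gives $\|\partial_\nu w\|_{L^2(\partial\Omega)}\le k^L\epsilon$. Integration against $v_{m+1}$ yields \eqref{mode}.

{\bf Case 2: $|\xi|>(m+1)k$.} Choose $\varsigma$ with $\varsigma^pc_*=-2(m+1)k^2$, so that $1\le|\varsigma|\le Ck^2$. By \eqref{b},
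\[
u=\varsigma\sum_\alpha b_\alpha t^\alpha\e^{\ii\xi_\alpha\cdot x}
\]
solves $Pu=c_*u^m$. For $|t_i|\le\tau k^{-6}$ it is a small solution with boundary value in $\mathcal U$. Since $(P-mc_*u^p)\partial_{t_1}u=0$, Green's formula and \eqref{lin} give
\[
\frac1{m+1}\,\partial_{t_1}\int_\Omega qu^{m+1}\dd x=\int_{\partial\Omega}\Lambda'_q(u|_{\partial\Omega})\,\partial_{t_1}u\dd S=O(k^2\epsilon).
\]
The coefficient of $t^{\alpha^*}$ in $\int qu^{m+1}\dd x$ is $\varsigma^{m+1}b_*\F[q](\xi)$. Cauchy's inequality and $b_*\ge1$ give $|\F[q](\xi)|\le Ck^2(k^6/\tau)^d\epsilon$, which is \eqref{mode}.

Now split the Plancherel integral at $|\xi|=Jk$, where $J\ge1$, and use $Jk\le k^{2J}$. For some $L_1$ we obtain
\begin{equation}\label{J}
\|q\|_{L^2}\le k^{L_1J}\epsilon+C(Jk)^{-s}.
\end{equation}
Let $L\ge L_1+2s$. If $\epsilon>k^{-L}$, then $\|q\|_{L^2}\le Mk^L\epsilon$. Otherwise take $J=E/(L\ln k)\ge1$, for which $k^{L_1J}\epsilon\le k^{-2sJ}\le(Jk)^{-s}$.
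\end{proof}

\begin{rem}
Far outside the band, the complex vectors \eqref{vec} cost a factor that is exponential in $|\xi|$. In \eqref{mode} the exponent is only of order $|\xi|\ln k/k$, because each further wave adds about $k$ to the frequency and costs a fixed power of $k$.
\end{rem}

\section{Nonlinear inverse Schr\"odinger potential problem with a variable potential}\label{sec:main}

\begin{thm}\label{thm:main}
There is $s_0=s_0(n,m)$ with the following property. Given $s>s_0$ and $M,c_0>0$, there are $C,L,k_0$ such that, if $k\ge k_0$ satisfies \eqref{nonres}, $c_1,c_2\in\mathcal C(s,M)$ and $\|\Lambda_{c_1}-\Lambda_{c_2}\|\le\epsilon$ with $0<\epsilon<1$, then
\begin{equation}\label{main}
\|c_1-c_2\|_{L^2(K)}\le Ck^L\epsilon+C\Big(k+E+\min\Big\{\frac{kE}{\ln k},\,k^{2-s_0/s}\Big\}\Big)^{-s}.
\end{equation}
Here $E=-\ln\epsilon$ and $K=\{x:|c_1(x)|\ge c_0\}$.
\end{thm}

The potentials need not agree outside $K$. If they do, then \eqref{main} is an estimate in $L^2(\Omega)$.

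A variable potential causes two difficulties. First, the $j$th harmonic carries the factor $c_1^j$, whose size varies exponentially over $\Omega$. We compensate for this with a Gaussian beam. Second, each interaction emits a weak wave of the wrong frequency, which the later interactions amplify. We show that the total amplification is only polynomial in $k$.

Put $q=c_1-c_2$ and $c^\sigma=c_2+\sigma q$ for $0\le\sigma\le1$. Since $\|q\|_{L^2}\le2M$, we may assume $\epsilon\le k^{-L}$ with $L$ as large as we wish. We take $s_0\ge n+6$, and enlarge it finitely many times below.

\subsection{A Calder\'on type identity}

Choose $\ell\in[1,2]$ with $k^2\ell^2\in\mathbb Z+\frac12$, and regard $\{|x|<3\}$ as a subset of the torus $\T=(\R/2\pi\ell\mathbb Z)^n$. The frequencies $\rho\in\ell^{-1}\mathbb Z^n$ satisfy $||\rho|^2-k^2|\ge\frac18$. Thus $G=P^{-1}$ exists on $\T$, is symmetric for the bilinear pairing, and satisfies
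\begin{equation}\label{G}
\|G\|_{H^r\to H^r}\le8,\qquad\|G\|_{H^r\to H^{r+2}}\le Ck^2.
\end{equation}
Fix $\chi\in C_c^\infty(\{|x|<3\})$ with $\chi=1$ for $|x|\le2$.

For $v$ in a fixed small ball of the algebra $H^{n+2}(\T)$, the equation
\begin{equation}\label{LS}
u=v+G(c^\sigma u^m)
\end{equation}
has a unique solution $u=u_\sigma(v)$ near zero. It is holomorphic in $(\sigma,v)$ and has norm at most $2\|v\|_{H^{n+2}}$. Define
\[
\mathcal A(v)=\int_0^1\!\!\int_\Omega q\,u_\sigma(v)^{m+1}\dd x\dd\sigma.
\]

\begin{lem}\label{lem:A}
If $Pv=0$ in $\Omega$ and $\|v\|_{H^{n+2}(\T)}\le\tau/k$, then $|\mathcal A(v)|\le Ck^2\epsilon$.
\end{lem}

\begin{proof}
The restriction of $u_1=u_1(v)$ to $\Omega$ is a small solution for $c_1$, with boundary value $f\in\mathcal U$. Let $\tilde u$ be the small solution for $c_2$ and $f$, extended by $u_1$ outside $\Omega$. Let $N=\Lambda_{c_2}f-\Lambda_{c_1}f$. On $\T$ we have $P(\tilde u-u_1)=c_2\tilde u^m-c_1u_1^m-N\dd S$, so
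\[
\tilde u=v+G(c_2\tilde u^m)-G(N\dd S).
\]
Subtract \eqref{LS} with $\sigma=0$. Since $\tilde u$ and $u_0$ are uniformly small and $\|N\dd S\|_{H^{-1}}\le C\epsilon$, \eqref{G} gives $\|\tilde u-u_0\|_{L^2}\le Ck^2\epsilon$. Green's formula gives $\int_\Omega(c_2\tilde u^m-c_1u_1^m)v\dd x=\int_{\partial\Omega}Nv\dd S$. Hence
\begin{equation}\label{pair}
\Big|\int_\Omega(c_1u_1^m-c_2u_0^m)v\dd x\Big|\le Ck^2\epsilon\|v\|_{H^{n+2}}.
\end{equation}
Put $W=mc^\sigma u_\sigma^p$, $S=\partial_\sigma(c^\sigma u_\sigma^m)$ and $u'=\partial_zu_\sigma(zv)|_{z=1}$. Differentiating \eqref{LS} gives $S-WGS=qu_\sigma^m$ and $u'-G(Wu')=v$. By symmetry of $G$, we have $\int Sv\dd x=\int qu_\sigma^mu'\dd x$. Integration in $\sigma$ yields
\[
\partial_z\mathcal A(zv)|_{z=1}=(m+1)\int_\Omega(c_1u_1^m-c_2u_0^m)v\dd x.
\]
Apply this identity and \eqref{pair} to $zv$, divide by $z$, and integrate over $0<z\le1$.
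\end{proof}

We first recover the estimate of \cite{LSX} in the present setting. Take $v=\chi\sum t_i\e^{\ii\zeta_i\cdot x}$ with the vectors \eqref{vec}. The coefficient of $t_1\cdots t_{m+1}$ in $\mathcal A(v)$ is $(m+1)!\,\F[q](\xi)$. By Cauchy's inequality there is $L_0$ with
\begin{equation}\label{low}
|\F[q](\xi)|\le k^{L_0}\epsilon\quad\text{if }|\xi|\le(m+1)k,\qquad|\F[q](\xi)|\le k^{L_0}\e^{L_0|\xi|}\epsilon\quad\text{for all }\xi.
\end{equation}
So $|\F[q]|\le k^{L_0}\epsilon^{1/2}$ on the ball of radius $\max\{k,E/(2L_0)\}$. As $\epsilon\le k^{-L}$ with $L$ large, Plancherel's theorem and interpolation give
\begin{equation}\label{apriori}
\|q\|_{L^2}\le C(k+E)^{-s},\qquad\|q\|_{H^{n+2}}\le Ck^{n+2-s}.
\end{equation}

\subsection{A Gaussian beam adapted to the potential}\label{sec:beam}

Set
\[
\theta=s_0/s\in(0,1),\qquad\lambda_0=k^{\theta/3},\qquad\lambda=k^{1-\theta/3},\qquad\delta=k^{-\theta/4},
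\]
and let $1\le J\le k^{1-\theta}$. In Sections \ref{sec:beam}--\ref{sec:exact} we fix a point $y$ with $|c_1(y)|\ge c_0/2$ and a frequency $\xi$ with $(m+\frac12)k<|\xi|\le Jk$. All estimates are uniform in $y,\xi,J$. We use the notation of Section \ref{sec:lin} for this $\xi$. Since $d\le J+m$,
\begin{equation}\label{par}
d\le k,\qquad\lambda_0\le\sqrt{\lambda_0k}\le\lambda,\qquad\frac{d\lambda_0}{k}+\frac{dk}{\lambda^2}+\frac{\lambda\ln k}{k}\le C\delta.
\end{equation}
We take $y$ as the origin and centre $\chi$ there. We write $x=x_1\omega_0+x'$ with $x'\perp\omega_0$, and similarly for frequencies.

Let $\phi\in C_c^\infty(\{|\rho|<1\})$ equal $1$ for $|\rho|\le\frac12$, and put
\[
h^\sigma=c^\sigma/c_1(0),\qquad h=\phi(D/\lambda)h^1,\qquad h_\flat=\phi(D/\lambda_0)h^1,\qquad h_\sharp=h-h_\flat.
\]
Functions with compact spectrum are entire. We estimate them on the tube
\[
\Sigma=\{x\in\mathbb C^n:|\im x|<1/\lambda\}.
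\]

\begin{lem}\label{lem:beam}
There is a function $a$ with spectrum in $\{|\rho_1|\le\lambda_0,\ |\rho'|\le\sqrt{\lambda_0k}\}$ such that $P(a\e^{\ii kx_1})=0$ and, on $\Sigma$,
\begin{gather}
|a|+|h_\flat|\le C,\qquad|h_\sharp|\le C/k,\qquad|h_\flat a^p|\le1+Ck/\lambda^2,\label{beam1}\\
|a-1|+|h_\flat-1|\le C(k^{-1}+k|x|^2).\label{beam2}
\end{gather}
\end{lem}

\begin{proof}
The integral of $|\F[h^1]|$ over $|\rho|\ge\lambda_0/2$ is at most $C\lambda_0^{n/2-s}\le C/k$, and $\int(1+|\rho|)|\F[h^1]|\dd\rho\le C$. Hence, on $\Sigma$,
\begin{equation}\label{hflat}
|h_\sharp|\le C/k,\qquad|h_\flat(x)-h^1(\re x)|\le C/k+C|\im x|.
\end{equation}
As $h^1(0)=1$ and $|x|\le k^{-1}+k|x|^2$, this proves the claims that do not involve $a$.

The function $x_1\mapsto|h^1(x_1\omega_0)|^{4/(p(n-1))}$ is bounded on $\R$ and equals $1$ at zero. It has a uniform $C^2$ bound on a fixed neighbourhood of zero. It is therefore at most $1+2\beta_1x_1+\beta_2^2x_1^2$ on $\R$, for some $|\beta_1|\le C$ and $1\le\beta_2\le C$. With $\beta=\beta_1+\ii\beta_2$ we obtain
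\begin{equation}\label{axis}
|h^1(x)|\le|1+\beta x_1|^{p(n-1)/2}+C|x'|,\qquad x\in\R^n.
\end{equation}
Let $\Gamma(\rho')$ be the multiple of $\exp(-\ii|\rho'|^2/(2k\beta))$ with integral $1$ over $\omega_0^\perp$. Then $|\Gamma|\le Ck^{-(n-1)/2}\e^{-|\rho'|^2/(Ck)}$. Define
\[
a(x)=\int_{|\rho'|\le\sqrt{\lambda_0k}}\exp\Big(\ii\rho'\cdot x'+\ii\big(\sqrt{k^2-|\rho'|^2}-k\big)x_1\Big)\Gamma(\rho')\dd\rho'.
\]
This function has the stated spectrum, solves the equation, and is bounded on $\Sigma$. If $x\in\Sigma$ and $|x|>2$, then $|h_\flat(x)|\le C/\lambda$ by \eqref{hflat}, and the remaining claims are clear.

Let $x\in\Sigma$ and $|x|\le2$. Replace $\sqrt{k^2-|\rho'|^2}-k$ by $-|\rho'|^2/(2k)$, which changes the phase by $O(|\rho'|^4/k^3)$. Then extend the integral to all $\rho'$, which changes it by $O(\e^{-\lambda_0/C})$. Evaluating the Gaussian integral gives $a=a_0+O(1/k)$, where
\[
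a_0(x)=(1+\beta x_1)^{-(n-1)/2}\exp\Big(\frac{\ii k\,x'\cdot x'}{2(x_1+1/\beta)}\Big).
\]
The number $(x_1+1/\beta)^{-1}$ is bounded and has imaginary part at least $1/C$. Consequently
\[
|a_0(x)|\le(1+Ck/\lambda^2)\,|1+\beta\re x_1|^{-(n-1)/2}\,\e^{-k|\re x'|^2/C}.
\]
Combine this with \eqref{hflat}, \eqref{axis} and $\sup_{r\ge0}(1+Cr)\e^{-kr^2/C}\le1+C'/k$. This gives the last bound in \eqref{beam1}. The bound for $a-1$ follows from the formula for $a_0$ if $k|x|^2\le1$, and from $|a|\le C$ otherwise.
\end{proof}

Choose $C_a\ge1$ with $|a|\le C_a$ on $\Sigma$, and define
\[
w=\max\{|h_\flat|^{1/p},1/C_a\},\qquad\|f\|_*=\sup_\Sigma w|f|.
\]
This norm is uniformly equivalent to the supremum norm on $\Sigma$. Since $m=p+1$,
\begin{equation}\label{star}
\begin{gathered}
\|a\|_*\le1+Ck/\lambda^2,\\
\|h_\flat f_1\cdots f_m\|_*\le\prod_i\|f_i\|_*,\qquad\|h_\sharp f_1\cdots f_m\|_*\le\frac Ck\prod_i\|f_i\|_*.
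\end{gathered}
\end{equation}
It matters that the inequality for $h_\flat$ has constant one, since we use it up to $d$ times.

\subsection{Approximate solutions with many harmonics}

We let two of the wave vectors depend on a parameter $\eta\in\mathbb C^n$, $|\eta|<2\lambda$. Put $\zeta=k\mu\omega_0+\eta/2$ and $\tilde e=e-(e\cdot\zeta)\zeta/(\zeta\cdot\zeta)$, and define
\[
\zeta_i=\zeta+(-1)^i\Big(\frac{k^2-\zeta\cdot\zeta}{\tilde e\cdot\tilde e}\Big)^{1/2}\tilde e\quad(i=1,2),\qquad\zeta_i=k\omega_i\quad(i\ne1,2).
\]
These vectors are holomorphic in $\eta$ and real for real $\eta$. They satisfy $\zeta_i\cdot\zeta_i=k^2$ and $\zeta_i=k\omega_i+O(\lambda)$. With $\zeta_\alpha=\sum\alpha_i\zeta_i$ we have $\zeta_{\alpha^*}=\xi+\eta$.

From now on we discard from power series all monomials except the $t^\alpha$ with $\alpha\le\alpha^*$. Let
\[
V=t_0\,a\,\e^{\ii kx_1}+\sum_{i=1}^{2m}t_i\e^{\ii\zeta_i\cdot x},\qquad\text{so that }PV=0.
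\]
We construct $U=\sum_\alpha t^\alpha\e^{\ii\zeta_\alpha\cdot x}A_\alpha$, equal to $V$ up to terms of degree at least $m$, such that
\begin{equation}\label{U}
-PU=2(m+1)k^2hU^m\quad\text{in }\R^n.
\end{equation}
For $|\alpha|\ge m$ put $D_\alpha=D+\zeta_\alpha-\xi_\alpha$ and
\begin{equation}\label{rec}
R_\alpha=\frac{2\xi_\alpha\cdot D_\alpha+D_\alpha\cdot D_\alpha}{|\xi_\alpha|^2-k^2},\qquad
A_\alpha=g_\alpha(1+R_\alpha)^{-1}\Big(h\sum_{\alpha^1+\dots+\alpha^m=\alpha}A_{\alpha^1}\cdots A_{\alpha^m}\Big).
\end{equation}
Each factor $a$ enlarges the radius of the spectrum by at most $2\lambda$, and each factor $h$ by at most $\lambda$. So the function in brackets has spectrum in $\{|\rho|\le3|\alpha|\lambda\}$. On such functions $R_\alpha$ has norm $O(\lambda/k)$, by \eqref{ell} and Bernstein's inequality. We define the inverse by its Neumann series. Then \eqref{U} holds, $A_\alpha$ has spectrum in the same ball, and $A_\alpha$ is holomorphic in $(x,\eta)$.

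\begin{lem}\label{lem:amp}
If $\alpha\le\alpha^*$ and $|\alpha|=1+pj$, then
\begin{equation}\label{amp}
\|A_\alpha-b_\alpha h_\flat^ja^{\alpha_0}\|_*\le C\delta b_\alpha,\qquad\|A_\alpha\|_*\le Cb_\alpha.
\end{equation}
If $\alpha'=0$, then $\|A_\alpha\|_*\le(1+C\delta)b_\alpha$. Furthermore,
\begin{equation}\label{A}
[U^{m+1}]_{\alpha^*}=b_*\e^{\ii(\xi+\eta)\cdot x}A(x,\eta),\qquad|A(x,\eta)-1|\le C\delta(1+\lambda^2|x|^2),
\end{equation}
where $A$ is holomorphic on $\Sigma\times\{|\eta|<2\lambda\}$.
\end{lem}

\begin{proof}
Expand \eqref{rec} over the trees $T$ of Section \ref{sec:lin}, each of which has $j$ vertices. At every vertex write $h=h_\flat+h_\sharp$, and call the vertex marked if $h_\sharp$ is chosen. Consider a tree with $r$ marked vertices. Let $e_\nu\le2d_\nu$ be the total number of marked vertices and of leaves with nonzero label in the subtree rooted at $\nu$. The operator $R_\nu=R_{\alpha(\nu)}$ acts on functions with spectrum in
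\[
|\rho_1|\le2d_\nu\lambda_0+e_\nu\lambda,\qquad|\rho'|\le2d_\nu\sqrt{\lambda_0k}+e_\nu\lambda.
\]
We also have $|\zeta_{\alpha(\nu)}-\xi_{\alpha(\nu)}|\le Ce_\nu\lambda$, and the part of $\xi_{\alpha(\nu)}$ orthogonal to $\omega_0$ has length at most $e_\nu k$. By \eqref{ell}, \eqref{par} and Bernstein's inequality, the $\|\cdot\|_*$ operator norm on these functions satisfies
\begin{align*}
\|R_\nu\|&\le C\,\frac{d_\nu k(d_\nu\lambda_0+e_\nu\lambda)+e_\nu k(d_\nu\sqrt{\lambda_0k}+e_\nu\lambda)+(d_\nu\sqrt{\lambda_0k}+e_\nu\lambda)^2}{d_\nu^2k^2}\\
&\le C\Big(\frac{\lambda_0}k+\frac{e_\nu\lambda}{d_\nu k}\Big).
\end{align*}
Now \eqref{path} and \eqref{par} give $\sum_\nu\|R_\nu\|\le C\delta(1+r)$. Also $\|(1+R_\nu)^{-1}-1\|\le2\|R_\nu\|$.

By \eqref{star} and \eqref{par}, the product of the norms of the leaves is at most $C$, and at most $1+C\delta$ if $\alpha'=0$. The same bounds hold for $\|h_\flat^ja^{\alpha_0}\|_*$. Thus the marked tree contributes a term of norm at most $Cg_T(C/k)^r$. The sum over all markings of $T$ with $r\ge1$ has norm at most
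\[
Cg_T\big((1+C/k)^j-1\big)\le C\delta g_T.
\]
For $r=0$, replacing every $(1+R_\nu)^{-1}$ by $1$ gives $g_Th_\flat^ja^{\alpha_0}$, with an error of norm at most
\[
Cg_T\Big(\prod_\nu(1+2\|R_\nu\|)-1\Big)\le C\delta g_T.
\]
The $g_T$ are positive and sum to $b_\alpha$. This proves the bounds on $A_\alpha$.

Multiplying $m+1$ of these expansions, and using positivity again, we get
\[
A=h_\flat(h_\flat a^p)^{(d-2m)/p}+O(\delta)\quad\text{on }\Sigma.
\]
By \eqref{beam1} and \eqref{par}, the powers of $h_\flat a^p$ of order at most $d$ are uniformly bounded. Hence \eqref{beam2} gives $|A-1|\le C\delta+Cd(k^{-1}+k|x|^2)$. With \eqref{par} this proves \eqref{A}.
\end{proof}

\subsection{Comparison with exact solutions}\label{sec:exact}

Let $\X^r$ be the space of truncated series $f=\sum_{\alpha\le\alpha^*}f_\alpha t^\alpha$ with norm $\sum_\alpha\|f_\alpha\|_{H^r(\T)}$. Multiplication $\X^{n+2}\times\X^r\to\X^r$ is uniformly bounded for $0\le r\le n+2$. Put $H=-2(m+1)k^2G$.

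\begin{lem}\label{lem:tri}
Let $W=\sum_{1\le j\le k}t_0^{pj}W_j$, where $\|W_j\|_{L^\infty(\T)}\le2mj$ and $W_j$ has spectrum in $\{\rho_1\ge jk/2\}$. Then $I-HW$ is invertible on $\X^0$, and its inverse has norm at most $Ck^B$.
\end{lem}

\begin{proof}
In this proof the constants depend only on $m$. Let $0<\gamma<\frac16$, and let $N$ be the least integer with $(1+\gamma)^N\ge k/\gamma$. The points $\pm((1+\gamma)^i-1)$, $0\le i\le N$, divide $\R$ into consecutive half-open intervals $I_1,\dots,I_{2N+2}$. Put $r_i=1+\dist(0,I_i)$. A bounded $I_i$ has length $\gamma r_i$, and an unbounded one has $\gamma r_i\ge k$. Let $\Pi_i$ be the projection onto the frequencies with $\rho_1/k\in I_i$. Then
\[
\|\Pi_iH\|\le C\epsilon_ir_i^{-2},\qquad\text{where }\epsilon_i=1\text{ if }r_i\ge3\text{ and }\epsilon_i=k^2\text{ otherwise}.
\]
Let $K_{il}=\Pi_iHW\Pi_l$. Multiplication by $W_j$ raises $\rho_1/k$ by at least $j/2$. Hence $K_{il}=0$ for $i<l$. Moreover, $W_j$ contributes to $K_{il}$ only if $j\le8\max\{r_i,r_l\}$, and to $K_{ii}$ only if $j\le2\gamma r_i$. In particular $K_{ii}=0$ if $r_i<3$. Since $\sum_{j\le z}\|W_j\|_\infty\le2mz^2$, we obtain
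\[
\|K_{ii}\|\le C\gamma^2,\qquad\|K_{il}\|\le C\epsilon_i\max\{1,r_l/r_i\}^2,
\]
with $C\ge1$ independent of $\gamma$. Fix $\gamma$ so that $C\gamma^2\le\frac12$. Then $Z_i=(I-K_{ii})^{-1}\Pi_i$ has norm at most $2$, and
\[
(I-HW)^{-1}=\sum_{l\ge0}\ \sum_{i_0<\dots<i_l}Z_{i_l}K_{i_li_{l-1}}Z_{i_{l-1}}\cdots K_{i_1i_0}Z_{i_0}.
\]
The sequence $r_i$ first decreases and then increases. So along any chain the product of the factors $\max\{1,r_{i_{j-1}}/r_{i_j}\}$ is at most $\max_ir_i\le2k/\gamma$. The number of indices with $r_i<3$ depends only on $\gamma$, so $\prod_i\epsilon_i\le k^B$. There are at most $2^{2N+2}$ chains. The inverse therefore has norm at most $(4C)^{2N+2}(2k/\gamma)^2k^B$, and $N=O(\ln k)$.
\end{proof}

\begin{lem}\label{lem:key}
For real $\eta$ with $|\eta|<2\lambda$, the function $A$ in \eqref{A} satisfies
\begin{equation}\label{key}
\Big|\int q(x)\e^{\ii(\xi+\eta)\cdot x}A(x,\eta)\dd x\Big|\le k^{LJ}\epsilon+Ck^B\lambda^{-s}\|q\|_{L^2}.
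\end{equation}
\end{lem}

\begin{proof}
Call a quantity negligible if it is $O(k^B\lambda^{-s})$. Since $\lambda^{-s}\le k^{-2s_0/3}$, a large choice of $s_0(n,m)$ makes the negligible quantities below smaller than any of the finitely many powers $k^{-B}$ that we need.

By \eqref{apriori} and the definition of $h$, both $h^\sigma-h^1$ and $h-h^1$ are negligible in $H^{n+2}(\R^n)$. The first is supported in $\{|x|\le1\}$. Since $h^1$ is also supported there and $\phi(D)$ has a Schwartz kernel,
\begin{equation}\label{tail}
\sup_{x\in\R^n}(1+|x|)^{n+1}|h-h^\sigma|\quad\text{is negligible}.
\end{equation}
By Lemmas \ref{lem:b} and \ref{lem:amp}, the coefficients of $U$ are bounded by $Ck^B$ and have spectrum in $\{|\rho|\le Ck^2\}$. There are at most $Ck$ of them, so $\|\chi U\|_{\X^{n+2}}\le Ck^B$.

{\bf Step 1: the residual.} Let $f=\chi V+H(h^\sigma(\chi U)^m)-\chi U$. By \eqref{U},
\[
Pf=2(m+1)k^2\chi(h-h^\sigma)U^m-[P,\chi](U-V).
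\]
The first term is negligible in $\X^{n+2}$. For the second, let $|\alpha|\ge m$. By \eqref{U} we have $[U]_\alpha=\mathcal K*(h[U^m]_\alpha)$, where $\mathcal K$ is the kernel of the multiplier
\[
\frac{2(m+1)k^2}{|\rho|^2-k^2}\,\phi\Big(\frac{\rho-\xi_\alpha}{\lambda_\alpha}\Big),\qquad\lambda_\alpha=C|\alpha|\lambda.
\]
By \eqref{ell}, $|\nabla^i\mathcal K(x)|\le C_{i,l}k^{2i}\lambda_\alpha^n(1+\lambda_\alpha|x|)^{-l}$ for all $i$ and $l$. Write $h=(h-h^1)+h^1$. The first part is uniformly negligible, and the second is supported in $\{|x|\le1\}$. So $[U]_\alpha$ and its derivatives of order at most $n+3$ are negligible on $\{|x|\ge2\}$, which contains the support of $\nabla\chi$. By \eqref{G}, $f$ is negligible in $\X^{n+2}$.

{\bf Step 2: the linearized operator.} Let $W=mh^\sigma(\chi U)^p$. We claim that
\begin{equation}\label{inv}
\|(I-HW)^{-1}\|_{\X^{n+2}\to\X^{n+2}}\le Ck^B.
\end{equation}
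The part of $W$ that involves only $t_0$ is $W^0=m\sum_{j\ge1}t_0^{pj}h^\sigma Y_j$, where $Y_j=[U^p]_{(pj,0,\dots,0)}$. By $|h_\flat|\le w^p$ and Lemmas \ref{lem:b} and \ref{lem:amp},
\[
|Y_j|\le Cj,\qquad|h_\flat Y_j|\le(1+C\delta)j.
\]
Since $|h^\sigma-h_\flat|\le C/k$, it follows that $|h^\sigma Y_j|\le3j/2$.

Let $W_j$ be the periodization of the Schwartz function $mhY_j$. Its spectrum lies within $(3pj+1)\lambda$ of $pjk\omega_0$, hence in $\{\rho_1\ge jk/2\}$. By \eqref{tail}, $W_j-mh^\sigma Y_j$ is negligible in $L^\infty(\T)$, and so $|W_j|\le2mj$. Lemma \ref{lem:tri} and a Neumann series show that $Z=(I-HW^0)^{-1}$ exists on $\X^0$ and has norm at most $Ck^B$.

Every monomial of $W-W^0$ contains one of $t_1,\dots,t_{2m}$, and the squares of these variables are discarded. Therefore
\[
(I-HW)^{-1}=\sum_{l=0}^{2m}\big(ZH(W-W^0)\big)^lZ,
\]
which has norm at most $Ck^B$ on $\X^0$. Finally, if $r=f'+HWr$, then \eqref{G} gives $\|r\|_{\X^{i+1}}\le\|f'\|_{\X^{i+1}}+Ck^B\|r\|_{\X^i}$ for $0\le i\le n+1$. This proves \eqref{inv}.

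{\bf Step 3: the exact solution.} Consider the equation
\[
r=(I-HW)^{-1}\Big(f+H\big(h^\sigma((\chi U+r)^m-(\chi U)^m)-Wr\big)\Big)
\]
for series without constant term. Its nonlinear part is at least quadratic in $r$, with coefficients of size $O(k^B)$. By Steps 1 and 2 and the contraction principle, it has a solution $r$ that is negligible in $\X^{n+2}$. Then $\tilde U=\chi U+r$ solves
\[
\tilde U=\chi V+H(h^\sigma\tilde U^m).
\]
By induction on the degree, this equation has only one solution without constant term.

Choose $\varsigma$ with $\varsigma^pc_1(0)=-2(m+1)k^2$, so that $1\le|\varsigma|\le Ck^2$. By \eqref{LS}, the truncated Taylor series of $\varsigma^{-1}u_\sigma(\varsigma\chi V)$ solves the same equation, and thus equals $\tilde U$. All bounds are uniform in $\sigma$, so
\[
\varsigma^{-m-1}[\mathcal A(\varsigma\chi V)]_{\alpha^*}=\int q\,[U^{m+1}]_{\alpha^*}\dd x+O\big(k^B\lambda^{-s}\|q\|_{L^2}\big).
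\]
Lemma \ref{lem:A} applies to $\varsigma\chi V$ when $|t_i|\le\tau k^{-n-6}$. By Cauchy's inequality, the left side has modulus at most $Ck^2(k^{n+6}/\tau)^d\epsilon\le k^{LJ}\epsilon$. Now use \eqref{A} and $b_*\ge1$.
\end{proof}

\subsection{The stability estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the original coordinates and assume $K\ne\emptyset$. Let $K'=\{|c_1|\ge c_0/2\}\subset\Omega$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix a nonzero $\psi\in C_c^\infty(\{|\eta|<1\})$, let $\Psi=\F[\psi]$, and define the windowed Fourier transform
\[
Q(y,\xi)=\lambda^{n/2}\int q(x)\e^{\ii\xi\cdot(x-y)}\Psi(\lambda(x-y))\dd x.
\]
Plancherel's theorem, in $\xi$ and in $y$ respectively, gives
\begin{gather}
\int|Q(y,\xi)|^2\dd\xi=(2\pi\lambda)^n\int|q(x)|^2|\Psi(\lambda(x-y))|^2\dd x,\label{pl1}\\
\int\!\!\int_{|\xi|>Jk}|Q|^2\dd\xi\dd y\le C\int_{|\rho|>Jk-\lambda}|\F[q]|^2\dd\rho\le C(Jk)^{-2s}.\label{pl2}
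\end{gather}

Let $y\in K'$ and $|\xi|\le Jk$. In coordinates centred at $y$, \eqref{key} holds for real $|\eta|<\lambda$. Indeed, if $|\xi|\le(m+\frac12)k$, it holds with $A=1$ by \eqref{low}. Replace $\eta$ by $\lambda\eta$ and integrate against $\lambda^{n/2}\psi(\eta)$. We get
\begin{equation}\label{Q}
|Q(y,\xi)|\le\mathcal E+\Big|\lambda^{n/2}\int q(x)\e^{\ii\xi\cdot(x-y)}r_{y,\xi}(\lambda(x-y))\dd x\Big|,
\end{equation}
where $\mathcal E=k^{LJ}\epsilon+Ck^B\lambda^{-s}\|q\|_{L^2}$ and
\[
r_{y,\xi}(x)=\int\e^{\ii\eta\cdot x}\big(A(x/\lambda,\lambda\eta)-1\big)\psi(\eta)\dd\eta.
\]
By \eqref{A} and Cauchy's estimates, every derivative of $A(x/\lambda,\lambda\eta)-1$ is $O(\delta\langle x\rangle^2)$ for real $x$ and $|\eta|\le1$. Integration by parts in $\eta$ shows that every Schwartz seminorm of $r_{y,\xi}$ is $O(\delta)$, uniformly in $y$ and $\xi$.

Put $q_y(x)=\lambda^{-n/2}q(y+x/\lambda)\langle x\rangle^{-s-n}$. The last term of \eqref{Q} is then at most
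\[
C\delta\int|\F[q_y](\xi/\lambda+\rho)|\,\langle\rho\rangle^{-n-1}\dd\rho.
\]
By Young's inequality and $Jk\le k^2$, for $y\in K'$ we have
\begin{equation}\label{pl3}
\int_{|\xi|\le Jk}|Q(y,\xi)|^2\dd\xi\le Ck^{2n}\mathcal E^2+C\delta^2\lambda^n\int|q(x)|^2\langle\lambda(x-y)\rangle^{-2s-2n}\dd x.
\end{equation}

We use the weight $\Theta(y)=(1+\lambda\dist(y,K))^{-2s}$, which satisfies
\[
\Theta(x)\le\Theta(y)(1+\lambda|x-y|)^{2s}\qquad\text{for all }x,y.
\]
Outside $K'$ we have $\dist(y,K)\ge1/C$, because $c_1$ is Lipschitz, and so $\Theta\le C\lambda^{-2s}$ there. Integrate \eqref{pl1} against $\Theta(y)$. For $y\in K'$ use \eqref{pl2} and \eqref{pl3}, and for $y\notin K'$ use \eqref{pl1} again. This gives
\begin{align*}
\int\Theta|q|^2\dd x&\le C\iint\Theta(y)|Q(y,\xi)|^2\dd\xi\dd y\\
&\le C\delta^2\int\Theta|q|^2\dd x+C(Jk)^{-2s}+Ck^{2n}\mathcal E^2+C\lambda^{-2s}\|q\|_{L^2}^2.
\end{align*}
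For large $k$ the first term on the right can be absorbed. Now $\Theta=1$ on $K$, $\lambda^{-s}=k^{s_0/3-s}$, and $\|q\|_{L^2}\le Ck^{-s}$ by \eqref{apriori}. Hence
\[
\|q\|_{L^2(K)}\le k^{L_1J}\epsilon+C(Jk)^{-s}+Ck^{B+s_0/3-2s},
\]
where $L_1$ depends only on $n,m,\kappa$. Take $s_0\ge3B/2$. Then the last term is at most $Ck^{s_0-2s}\le C(Jk)^{-s}$. So \eqref{J} holds in $L^2(K)$ for $1\le J\le k^{1-\theta}$.

Finally let $L\ge L_1+2s$ and $J=\min\{E/(L\ln k),k^{1-\theta}\}$. This is at least $1$ because $\epsilon\le k^{-L}$. As in the proof of Theorem \ref{thm:lin}, we obtain $\|q\|_{L^2(K)}\le C(Jk)^{-s}$. Together with \eqref{apriori}, this proves \eqref{main}.
\end{proof}

\section{Instability examples}\label{sec:inst}

As in \cite{LSX}, $\|D_0^m\Lambda_c\|$ denotes the norm of $D_0^m\Lambda_c$ as an $m$-linear map from $C^{2,1/2}(\partial\Omega)$ to $L^2(\partial\Omega)$.

\begin{thm}\label{thm:inst}
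Let $s\ge1$ and $M>0$. There are $c_0,C,k_0>0$ such that the following holds for every $k\ge k_0$ satisfying \eqref{nonres} and every $\epsilon=\e^{-E}\in(0,1)$.
\begin{itemize}
\item[a)] There are smooth real $c_1,c_2\in\mathcal C(s,M)$, equal outside $K=\{|c_1|\ge c_0\}$, with
\[
\|\Lambda_{c_1}-\Lambda_{c_2}\|\le\epsilon,\qquad\|c_1-c_2\|_{L^2(K)}\ge C^{-1}\Big(k+\frac{kE}{\ln k}\Big)^{-s}.
\]
\item[b)] There is a smooth complex $c\in\mathcal C(s,M)$ with $\|c\|_{C^1}\le M$ and
\[
\|\Lambda_c-\Lambda_0\|+\|D_0^m\Lambda_c\|\le\epsilon,\qquad\|c\|_{L^2(\Omega)}\ge C^{-1}(k+E)^{-s}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Fix a ball $\Omega_0\Subset\Omega$ centred at the origin. If $Pv=0$ in $\Omega_0$, then $\e^{kx_{n+1}}v(x)$ is harmonic in $n+1$ variables. The interior derivative estimates for harmonic functions give a radius $r>0$, independent of $k$, such that $v$ extends holomorphically to $\{x\in\mathbb C^n:|x|<2r\}$ with the bound $C\e^k\|v\|_{L^\infty(\Omega_0)}$.

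Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane, and let $O_z$ be the rotation of this plane by the angle $z$. Choose a real radial $\bar c\in C_c^\infty(\{|x|<r\})$ with $\|\bar c\|_{H^s}\le M/2$ that equals a constant $2c_0>0$ for $|x|\le r/2$. Choose a nonzero real $\chi_0\in C_c^\infty(\{|x|<r/2\})$ that is invariant under all $O_z$ and vanishes near $\{x_1=x_2=0\}$. For integers $N\ge1$ put
\[
q_N=N^{-s}\chi_0\e^{\ii N\vartheta}.
\]
After multiplying $\chi_0$ by a small constant, we have $\|q_N\|_{H^s}+\|q_N\|_{C^1}\le M/2$ and $|q_N|\le c_0$ for all $N$. In case a) take $c_1=\bar c+\re q_N$ and $c_2=\bar c-\re q_N$. In case b) take $c_1=c=q_N$ and $c_2=0$. In both cases $\|c_1-c_2\|_{L^2}\ge N^{-s}/C$.

Let $G_0$ be convolution with the outgoing fundamental solution $\Phi$ of $P$ in $\R^n$. It commutes with rotations and has norm at most $Ck^n$ on $L^\infty(\Omega)$. Let $u_1$ be the small solution for $c_1$ and some $f\in\mathcal U$. Then $v=u_1-G_0(c_1u_1^m)$ satisfies $Pv=0$ and $|v|\le k^{-n-2}$ in $\Omega$. For $c'=c_1$ or $c_2$, solve $u=v+G_0(c'u^m)$ by iteration. This gives $u_1$ for $c_1$, and a function $\tilde u$ for $c_2$.

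Let $\varphi$ satisfy $P\varphi=0$ and $|\varphi|\le1$ in $\Omega_0$. Expanding in powers of $c'$, we write
\[
\int c'u^m\varphi\dd x=\sum_{j\ge1}I_j(c',v,\varphi),\qquad|I_j|\le(Ck^n)^j\|v\|_\infty^{pj+1}\|\varphi\|_\infty.
\]
Here $I_j$ is a homogeneous polynomial of degrees $j$, $pj+1$ and $1$ in its three arguments, and the norms are taken over $\{|x|<r\}$. In particular $|I_j|\le k^{-j}$. For real $z$, rotation invariance gives
\[
F_j(z):=I_j(c_1\circ O_z,v,\varphi)=I_j(c_1,v\circ O_{-z},\varphi\circ O_{-z}).
\]
The right side extends holomorphically to $|\im z|\le\frac12$, where it is bounded by $\e^{C_1jk}$ for some $C_1\ge1$. So the $l$th Fourier coefficient of $F_j$ has modulus at most $\e^{C_1jk-|l|/2}$. Assume $N\ge4C_1k$.

In case a), $F_j$ has period $2\pi/N$, and $I_j(c_2,v,\varphi)=F_j(\pi/N)$. Thus
\[
|F_j(0)-F_j(\pi/N)|\le C\min\{\e^{C_1jk-N/2},k^{-j}\}.
\]
Use the first bound for $j\le N/(4C_1k)$ and the second for the other $j$. This gives
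\begin{equation}\label{small}
\Big|\int(c_1u_1^m-c_2\tilde u^m)\varphi\dd x\Big|\le C\epsilon_N,\qquad\epsilon_N=k^{-N/(4C_1k)}.
\end{equation}
In case b), $F_j(z)=\e^{\ii jNz}F_j(0)$, so $|F_j(0)|\le\e^{j(C_1k-N/2)}\le\e^{-jN/4}$. Then \eqref{small} holds with $\epsilon_N=\e^{-N/4}$.

For $x$ near $\partial\Omega$, the function $\Phi(x-\cdot)$ and its $x$-derivatives of order at most $3$ solve $P\varphi=0$ in $\Omega_0$. They are bounded there by $Ck^{n+3}$. By \eqref{small}, $u_1-\tilde u=O(k^{n+3}\epsilon_N)$ in $C^3$ near $\partial\Omega$.

Let $u_2$ be the small solution for $c_2$ and $f$. The difference $u_2-\tilde u$ solves $(P-W)(u_2-\tilde u)=0$ with $|W|\le Ck^{-n-2}$, and it has the same boundary value as $u_1-\tilde u$. By \eqref{nonres} and elliptic regularity, $\|u_2-\tilde u\|_{H^2(\Omega)}\le k^L\epsilon_N$. Hence $\|\Lambda_{c_1}-\Lambda_{c_2}\|\le k^L\epsilon_N$. In case b), Cauchy's inequality and the linearity of $\Lambda_0$ also give $\|D_0^m\Lambda_c\|\le k^L\epsilon_N$.

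It remains to take $N=\lceil C(k+kE/\ln k)\rceil$ in case a) and $N=\lceil C(k+E)\rceil$ in case b), with $C$ large.
\end{proof}

\begin{rem}
Part b) with $s=1$ shows that the last term of \eqref{old} has the optimal order. Part b) also shows that $K$ cannot be replaced by $\Omega$ in Theorem \ref{thm:main}. By part a) and Theorem \ref{thm:main}, for $s>s_0$ and small $c_0$ the largest possible error on $K$ has the exact order
\[
\Big(\frac{\ln k}{kE}\Big)^{s}\qquad\text{when}\qquad C\ln k\le E\le k^{1-s_0/s}\ln k.
\]
\end{rem}

\begin{rem}
We have not optimized $s_0$ or $L$, and we claim no improvement of the Lipschitz term in \eqref{old}. The cap $k^{2-s_0/s}$ in \eqref{main} is absent from Theorem \ref{thm:lin}, and we do not know whether it can be removed for variable potentials. We also do not know whether the restriction to $K$ is needed when both potentials are real.
\end{rem}

\begin{thebibliography}{99}

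\bibitem{A} Alessandrini, G {\it Stable determination of conductivity by boundary measurements}. Appl. Anal. {\bf 27} (1988), 153--172.

\bibitem{B} Brown, L S {\it Summing tree graphs at threshold}. Phys. Rev. D {\bf 46} (1992), R4125--R4127.

\bibitem{C} Calder\'on, A P {\it On an inverse boundary value problem}. Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro (1980), 65--73.

\bibitem{ELLPT} El Maddah, K; Lassas, M; Liimatainen, T; Pohjola, V; Tyni, T {\it Reconstruction for an inverse scattering problem with a Kerr type nonlinearity}. arXiv:2606.13337.

\bibitem{FO} Feizmohammadi, A; Oksanen, L {\it An inverse problem for a semilinear elliptic equation in Riemannian geometries}. J. Diff. Eq. {\bf 269} (2020), 4683--4719.

\bibitem{Ga} Gasymov, M G {\it Spectral analysis of a class of second-order non-self-adjoint differential operators}. Funct. Anal. Appl. {\bf 14} (1980), 11--15.

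\bibitem{Gu} Gustafsson, M G L {\it Nonlinear structured-illumination microscopy: wide-field fluorescence imaging with theoretically unlimited resolution}. Proc. Natl. Acad. Sci. USA {\bf 102} (2005), 13081--13086.

\bibitem{H} H\"ahner, P {\it A periodic Faddeev-type solution operator}. J. Diff. Eq. {\bf 128} (1996), 300--308.

\bibitem{I} Isakov, V {\it Increasing stability for the Schr\"odinger potential from the Dirichlet-to-Neumann map}. Discrete Contin. Dyn. Syst. Ser. S {\bf 4} (2011), 631--640.

\bibitem{ILX} Isakov, V; Lu, S; Xu, B {\it Linearized inverse Schr\"odinger potential problem at a large wavenumber}. SIAM J. Appl. Math. {\bf 80} (2020), 338--358.

\bibitem{KSZ} Kow, P-Z; Salo, M; Zou, S {\it Increasing resolution and instability for linear inverse scattering problems}. arXiv:2404.18482.

\bibitem{KUW} Kow, P-Z; Uhlmann, G; Wang, J-N {\it Optimality of increasing stability for an inverse boundary value problem}. arXiv:2102.11532.

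\bibitem{KMSSS} Krupchyk, K; Ma, S; Sahoo, S K; Salo, M; St-Amant, S {\it Inverse problems for semilinear Schr\"odinger equations at large frequency via polynomial resolvent estimates on manifolds}. arXiv:2402.12903.

\bibitem{KLU} Kurylev, Y; Lassas, M; Uhlmann, G {\it Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}. Invent. Math. {\bf 212} (2018), 781--857.

\bibitem{LLLS} Lassas, M; Liimatainen, T; Lin, Y-H; Salo, M {\it Inverse problems for elliptic equations with power type nonlinearities}. J. Math. Pures Appl. {\bf 145} (2021), 44--82.

\bibitem{LST} Liimatainen, T; Salo, M; Trad, W {\it Improved stability of low Fourier modes in inverse problems for potentials}. arXiv:2608.20673.

\bibitem{LSX} Lu, S; Salo, M; Xu, B {\it Increasing stability in the linearized inverse Schr\"odinger potential problem with power type nonlinearities}. arXiv:2111.13446.

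\bibitem{LZ} Lu, S; Zhai, J {\it Increasing stability of a linearized inverse boundary value problem for a nonlinear Schr\"odinger equation on transversally anisotropic manifolds}. arXiv:2301.07875.

\bibitem{M} Mandache, N {\it Exponential instability in an inverse problem for the Schr\"odinger equation}. Inverse Problems {\bf 17} (2001), 1435--1444.

\bibitem{ZLX} Zou, S; Lu, S; Xu, B {\it Increasing stability of the first order linearized inverse Schr\"odinger potential problem with integer power type nonlinearities}. arXiv:2211.13562.

\end{thebibliography}
\end{document}
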